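\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Universal covers and fields of definition]{The universal cover determines the field of definition unless a curve splits off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective manifold with semiample canonical bundle. We prove that the algebraically closed fields of definition of $X$ depend only on its universal cover, provided that neither the plane nor the disc is a direct factor of this cover. Both exceptions are necessary. We also prove a birational version, which includes all manifolds of general type, and show that it fails for uniruled manifolds.
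\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, $k$ is an algebraically closed subfield of $\C$. A complex projective variety $X$ is \emph{defined over} $k$ if it is obtained from a variety over $k$ by extension of scalars, and it \emph{has a model over} $k$ if it is birational to a variety defined over $k$. Varieties defined over $\overline{\Q}$ are called \emph{arithmetic}. We write $\wt X$ for the holomorphic universal cover of $X$.

The plane $\C$ and the upper half-plane $\HH$ cover arithmetic and non-arithmetic curves alike. In contrast, Gonz\'alez-Diez and Reyes-Carocca \cite{GR1} proved that two Kodaira fibrations with biholomorphic universal covers are defined over the same fields $k$, and asked how far this phenomenon extends. In \cite{GR2} they treated families of Riemann surfaces of finite type, and characterized arithmetic surfaces of general type through the universal covers of their Zariski open subsets. The argument of \cite{GR1} rests on Shabat's theorem that the universal cover of a Kodaira fibration has discrete automorphism group. For any manifold with ample canonical bundle, Nadel \cite{Nadel} and Frankel \cite{Frankel} showed that $\wt X$ is the product of a bounded symmetric domain and a manifold with discrete automorphism group. With this theorem and the rigidity theorem of \cite{CV}, the argument carries over to such manifolds when there is no disc factor.

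Our main result says that, in every dimension and every non-negative Kodaira dimension, curves are the only obstruction.

\begin{theo}\label{A}
Let $X$ be a projective manifold with semiample canonical bundle.
\begin{enumerate}
\item[(a)] Suppose that $\wt X$ is not biholomorphic to $\C\times W$ or $\HH\times W$ for any complex manifold $W$. Let $X'$ be a projective manifold whose universal cover is biholomorphic to $\wt X$. Then $X$ is defined over $k$ if and only if $X'$ is.
\item[(b)] If $\wt X$ is such a product and $k\ne\C$, then $\wt X$ covers a projective manifold which is not defined over $k$.
\end{enumerate}
\end{theo}

Thus an arithmetic $X$ shares its universal cover with a non-arithmetic manifold exactly when $\C$ or $\HH$ splits off. For minimal non-ruled surfaces the exceptional covers are $\C^2$, $\C\times\HH$ and $\HH^2$. By Shabat's theorem, part (a) contains the main theorem of \cite{GR1}.

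We shall deduce Theorem \ref{A} from a birational statement. Call a projective manifold \emph{admissible} if
\begin{enumerate}
\item[(i)] it has a good minimal model, and
\item[(ii)] the general fibre of the Iitaka fibration of this model has virtually abelian fundamental group.
\end{enumerate}
Manifolds with semiample canonical bundle are admissible by the Beauville--Bogomolov decomposition. So are all manifolds of general type \cite{BCHM}, and more generally all those with $\kappa(X)\ge\max(0,\dim X-3)$, by the theory of threefolds together with \cite{Lai,CC}.

\begin{theo}\label{B}
Let $X$ be an admissible projective manifold.
\begin{enumerate}
\item[(a)] Suppose that $\wt X$ is not bimeromorphic to $\C\times W$ or $\HH\times W$ for any complex manifold $W$. Let $X'$ be any projective manifold whose universal cover is bimeromorphic to $\wt X$. Then $X$ has a model over $k$ if and only if $X'$ has one.
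\item[(b)] If $\wt X$ is bimeromorphic to such a product and $k\neq\C$, then it is bimeromorphic to the universal cover of a projective manifold with no model over $k$.
\end{enumerate}
\end{theo}

The abundance and abelianity conjectures predict that every non-uniruled projective manifold is admissible. Proofs have recently been announced: see \cite{Ab1,Ab2} for (i) and \cite{FGSW,OAI} for (ii). We do not use these preprints, but granting them, Theorem \ref{B} holds for \emph{all} non-uniruled projective manifolds. In Subsection \ref{examples} we show that it fails for uniruled threefolds, and that Theorem \ref{A} fails for non-minimal surfaces.

The proof requires an algebraic description of the exceptions.

\begin{theo}\label{C}
Let $X$ be admissible. Then $\wt X$ is bimeromorphic to a product $\C\times W$ or $\HH\times W$ if and only if some finite \'etale cover of $X$ is birational to one of the following, where $Z$ is a projective manifold:
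\begin{enumerate}
\item[(1)] an abelian scheme of positive relative dimension over $Z$;
\item[(2)] a product $S\times Z$, where $S$ is a compact manifold covered by a bounded symmetric domain having the disc among its factors.
\end{enumerate}
\end{theo}

Outside general type, $\Aut(\wt X)$ can be infinite-dimensional even under the hypothesis of Theorem \ref{A}(a). This happens for non-isotrivial elliptic surfaces over irrational curves, so one cannot simply intersect two covering groups as in \cite{GR1}. Instead, we show that bimeromorphic maps of $\wt X$ act through a Lie group on the base of the lifted Iitaka fibration, and we split this base in the manner of Nadel and Frankel. Up to \'etale covers and rigid factors, $X$ and $X'$ then become Calabi--Yau fibrations over one variety which are locally bimeromorphic up to \'etale covers. Finally, the Galois conjugates of $X'$ turn out to be unramified twists of one another, and there are only countably many of those.

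\section{Uniformization of minimal varieties}\label{s2}

Varieties are irreducible and normal, and a hat denotes a resolution of singularities. The graph of a bimeromorphic map is required to be proper over both factors. The group of bimeromorphic self-maps of $M$ is denoted by $\Bim(M)$. A projective variety is \emph{minimal} if it is terminal with nef canonical class, and \emph{good} if moreover this class is semiample. Resolving terminal singularities changes neither the pluricanonical forms nor the fundamental group \cite{Tak}. A bimeromorphic map is \emph{crepant} if the two canonical divisors have the same pull-back to a common resolution. Between terminal spaces, such a map is an isomorphism in codimension one.

\subsection{Calabi--Yau fibrations}
A \emph{Calabi--Yau variety} is a minimal variety $F$ with torsion canonical class. It is not ruled, and its Albanese map becomes a trivial bundle after an isogeny \cite[Th.~8.3]{Kaw}. Hence $\Aut^0(F)$ is an abelian variety, and its orbit maps induce isogenies onto the Albanese variety. For $A$ ample, $\Aut(F,A)$ is finite. Comparing dimensions, we see that
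\begin{equation}\label{trans}
\text{$\Aut^0(F)$ is transitive on the bundles algebraically equivalent to $A$.}
\end{equation}

A \emph{Calabi--Yau fibration} is a proper surjection $f:X\to Y$ of normal spaces with connected fibres, such that $X$ is terminal and a multiple of $K_X$ is pulled back from $Y$. It has \emph{good reduction} along a prime divisor $P\subset Y$ if, over a general point of $P$, the divisor $f^*P$ is reduced and the pair $(X,f^*P)$ is canonical. This property is preserved by crepant bimeromorphic maps over $Y$. Good reduction \emph{over} a smooth open set $U$ means good reduction along all its prime divisors. It holds whenever $f$ has a simultaneous resolution over $U$.

\begin{lemm}\label{twist}
Let $X_1\to Y$ and $X_2\to Y$ be Calabi--Yau fibrations of polarized projective varieties, with good reduction over a smooth Zariski open set $U$. Suppose that their polarized fibres are isomorphic over a Zariski dense set of points. Then the scheme of isomorphisms between the polarized generic fibres is non-empty and extends to a finite \'etale cover of $U$.
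\end{lemm}

\begin{proof}
The relative scheme $I$ of polarized isomorphisms is of finite type, so it has non-empty generic fibre. Restrict to the local ring $\mathcal O$ of a prime divisor of $U$. By adjunction the special fibres are normal, with canonical singularities and torsion canonical class. Their polarized automorphism groups are therefore finite, and $I$ is unramified over $\mathcal O$.

It is also proper over $\mathcal O$, by the argument of Matsusaka and Mumford. Indeed, pass to a finite extension of discrete valuation rings, with uniformizer $\varpi$. By inversion of adjunction each total space still forms a plt pair with its special fibre. If $s$ is a non-zero $r$-canonical form on the generic fibre, the special fibre is thus the only divisorial valuation over the closed point which minimizes $(1+\operatorname{ord}(s)/r)/\operatorname{ord}(\varpi)$. So an isomorphism of generic fibres extends to an isomorphism in codimension one, and to an isomorphism if it respects the polarizations.

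Hence the generic fibre of $I$ is unramified along every prime divisor of $U$. Purity of the branch locus completes the proof.
\end{proof}

Until the end of Section \ref{s3}, $X$ is a good minimal variety of dimension $n$, and $\pi:M\to X$ is its universal cover, with group $\Gamma$. The Iitaka fibration $f:X\to Y\subset\PP^l$ is given by a basis $s_0,\dots,s_l$ of $H^0(X,rK_X)$, and $d=\dim Y$. We denote by $Y^\circ$ a sufficiently small Zariski open subset of $Y$, and by $X^\circ$ its preimage. Let $N\subset\Gamma$ be the image of the fundamental group of a general fibre $F$. It is a normal subgroup, because $\pi_1(X^\circ)\to\Gamma$ is onto.

\subsection{The case in which $N$ is infinite}
The next result is a variant of a theorem of Koll\'ar \cite[Th.~6.3]{Kol}.

\begin{prop}\label{infinite}
If $N$ is infinite and virtually abelian, then a finite \'etale cover of $X$ is birational to an abelian scheme of positive relative dimension over a projective manifold.
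\end{prop}

\begin{proof}
Let $N_0\subset N$ be a characteristic free abelian subgroup of finite index. After a finite \'etale cover, $\Gamma$ acts trivially on $N_0/3N_0$. By Minkowski's lemma the finite group $N/N_0$ then acts trivially on $N_0$, so $H_1(N,\Q)\ne0$. Thus $H_1(F,\Q)$ has a non-zero quotient on which $\pi_1(X^\circ)$ acts through $\Gamma$.

The abelian scheme $\mathcal A=\Aut^0(X^\circ/Y^\circ)$ has $H_1(F,\Q)$ as its rational homology. This local system is semisimple, and its isotypic components are variations of Hodge structure \cite[\S4.2]{Del}. Those on which $\pi_1(X^\circ)$ acts through $\Gamma$ therefore define a non-zero abelian subscheme $\mathcal B\subset\mathcal A$. The relative Albanese torsor has finite order, so Poincar\'e reducibility gives a $Y^\circ$-morphism $\alpha:X^\circ\to\mathcal B$ and an integer $q>0$ with
\[
\alpha(b\cdot x)=\alpha(x)+qb\qquad(b\in\mathcal B).
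\]

After another finite \'etale cover of $X$, the scheme $\mathcal B$ has a level three structure. It is then pulled back from a universal family $\mathcal U\to\mathcal M$ of polarized abelian varieties. The map $X^\circ\to\mathcal M$ lifts to a map from $\pi^{-1}(X^\circ)$ to Siegel space, which is a bounded domain. Hence it extends to $X$. A rational section of an abelian scheme over a smooth base is regular, so $\alpha$ extends to a morphism $\wh X\to\mathcal U$.

Pull back multiplication by $q$ on $\mathcal U$ to a finite \'etale cover of $\wh X$. This cover is birational to
\[
\{(x,b):\alpha(x)=qb\}\cong\alpha^{-1}(0)\times_{Y^\circ}\mathcal B,\qquad (x,b)\mapsto((-b)\cdot x,b).
\]
Each of its components is thus birational to $Z\times_{\mathcal M}\mathcal U$, where $Z$ resolves the closure in $X$ of a component of $\alpha^{-1}(0)$.
\end{proof}

\subsection{The case in which $N$ is finite}
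Until the end of Section \ref{s3} we assume that $N$ is finite. For a prime divisor $P\subset Y$, let $m_P$ be the multiplicity of some component of $f^*P$ dominating $P$, and put $\Delta=\sum(1-1/m_P)P$. The discriminant of $f$ is at least $\Delta$, so Ambro's canonical bundle formula \cite[Th.~4.1]{Amb} gives a klt boundary on $Y$ which is at least $\Delta$. By Braun's theorem \cite[Th.~1]{Braun}, every point of $Y$ then has a small neighbourhood $V$ for which the orbifold fundamental group of $(V_{\rm reg},\Delta)$ is finite. This group surjects onto the image of $\pi_1(f^{-1}V)$ in $\Gamma/N$, since a disc transverse to the chosen component of $f^*P$ kills the $m_P$-th power of a loop around $P$.

It follows that the components of $\pi^{-1}f^{-1}(V)$ are proper over $V$. Their Stein factorizations glue to
\[
M\xrightarrow{\ \phi\ }B\longrightarrow Y=B/\Lambda,\qquad\Lambda=\Gamma/N,
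\]
where $\phi$ is a Calabi--Yau fibration and $\Lambda$ acts faithfully and properly discontinuously. Let $L$ be the pull-back of $\mathcal O_Y(1)$ to $B$. Then $H^0(M,mrK_M)=H^0(B,L^m)$, and $\Bim(M)$ acts on these spaces. If $d=0$, then $B$ is a point and the next two results are immediate, so their proofs assume $d>0$.

Consider the measure $\Omega=(\sum|s_i|^2)^{1/r}$ on $X$ and on $M$. By a \emph{chart} at $b\in B$ we mean a small neighbourhood $V$, embedded as a closed analytic subset of a ball $\{|z|<1\}$ with $b=0$, together with a generator $\tau$ of $L$. Both are to extend past the closure of $V$. With $\beta=dd^c|z|^2$ we have
\begin{equation}\label{lower}
\phi_*|\tau|^{2/r}\ge c\,\beta^d\quad\text{on }V,\qquad c>0.
\end{equation}
Indeed, if $\omega_X$ is a K\"ahler form on $X$, then $\phi^*\beta^d\wedge\omega_X^{n-d}\le C|\tau|^{2/r}$, because the $r$-th power of a local holomorphic $n$-form is a holomorphic multiple of $\tau$.

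The next estimate is an Ahlfors--Schwarz lemma. The use of a Monge--Amp\`ere equation for $f_*\Omega$ comes from Song and Tian \cite{ST}.

\begin{lemm}\label{schwarz}
There is a constant $C$ such that $g^*\Omega\le C\Omega$ for all $g\in\Bim(M)$.
\end{lemm}

\begin{proof}
Choose resolutions with a morphism $\wh f:\wh X\to\wh Y$ and K\"ahler forms on both. Write $\wh f^*\omega_{\wh Y}^d\wedge\omega_{\wh X}^{n-d}=J\omega_{\wh X}^n$. A small negative power of $J$ is integrable, so H\"older's inequality gives $\int|u\circ\wh f|\,\Omega\le C\|u\|_{L^q(\wh Y)}$ for large $q$. Thus $f_*\Omega$ has an $L^p$ density for some $p>1$. Let $\theta=\frac1r dd^c\log\sum|x_i|^2$ on $Y\subset\PP^l$. By \cite[Th.~B]{EGZ} there is a bounded $\theta$-plurisubharmonic function $\psi$ with $(\theta+dd^c\psi)^d=c_0f_*\Omega$, where $c_0>0$.

The sections $t_i=g^*s_i$ of $L$ define a meromorphic map $\bar g:B\dashrightarrow Y$ with $\bar g\phi=f\pi g$. So $g$ maps a general fibre of $\phi$ bimeromorphically onto another one, and generically $\phi_*g^*\Omega=|N|\,\bar g^*f_*\Omega$. In a chart put
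\[
v=\tfrac1r\log\sum|t_i/\tau|^2+\psi\circ\bar g .
\]
This function is bounded above and tends to $-\infty$ at the common zeros of the $t_i$. Elsewhere it is plurisubharmonic and locally bounded. Since $g^*\Omega=e^{v-\psi\circ\bar g}|\tau|^{2/r}$, inequality \eqref{lower} gives $(dd^cv)^d\ge c_1e^v\beta^d$, with $c_1>0$ independent of $g$.

For $C_1$ large, again independent of $g$, the function $\chi=C_1-(d+1)\log(1-|z|^2)$ satisfies $(dd^c\chi)^d\le c_1e^\chi\beta^d$. The set $\{\chi<v\}$ is relatively compact in the complement in $V$ of the common zeros. The comparison principle \cite{Bed} yields
\[
c_1\int_{\{\chi<v\}}e^v\beta^d\le\int_{\{\chi<v\}}(dd^cv)^d\le\int_{\{\chi<v\}}(dd^c\chi)^d\le c_1\int_{\{\chi<v\}}e^\chi\beta^d .
\]
Hence $v\le\chi$ almost everywhere, which bounds $g^*\Omega/\Omega$ on $\{|z|<1/2\}$. The $\Gamma$-translates of finitely many such sets cover $B$, and the bound applies to $g\gamma$ for all $\gamma\in\Gamma$.
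\end{proof}

\begin{prop}\label{group}
Every $g\in\Bim(M)$ is crepant and induces an automorphism of $(B,L)$. The closure $G$ of the image of $\Bim(M)$ in $\Aut(B)$ is a Lie group acting properly on $B$, and $\Lambda$ is a cocompact lattice in $G$.
\end{prop}

\begin{proof}
Lemma \ref{schwarz}, applied to $g$ and $g^{-1}$, shows that $g$ is crepant.

Let $b\in B$ lie over $y\in Y$, and put $m=d+2$. We claim that some $s\in H^0(B,L^m)$ with $s(b)\ne0$ has $\int_M|s|^2\Omega^{1-mr}<\infty$. Let $w=\sum|\ell_j|^2/\sum|x_i|^2$, where the $\ell_j$ form a basis of the linear forms vanishing at $y$. On the complete K\"ahler manifold $\wh M$ covering $\wh X$, the singular metric $w^{-d}\Omega^{1-mr}$ on $(mr-1)K$ has curvature at least $(mr-1-dr)\theta\ge\theta$.

Assume $s_0(y)\neq0$, and let $\rho$ be a cut-off function on $Y$ with small support, equal to $1$ near $y$. Let $u_0$ be $\rho s_0^m$ over the sheet of $B$ through $b$, and zero elsewhere. Since $i\partial\rho\wedge\bar\partial\rho\le C\theta$, the $L^2$ existence theorem \cite[Th.~5.1]{Dem} solves $\bar\partial u=\bar\partial u_0$ with $\int|u|^2w^{-d}\Omega^{1-mr}<\infty$. Near $b$, $u$ is a holomorphic section of $L^m$. It vanishes at $b$ by \eqref{lower}, because $w\le C|z|^2$ and $|z|^{-2d}\beta^d$ is not integrable. So $s=u_0-u$ proves the claim.

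Now put $m=d+3$. The measure $\Omega_1=\sup_gg^*\Omega$ is $\Bim(M)$-invariant and comparable to $\Omega$. Hence $\Bim(M)$ acts unitarily on the Hilbert space
\[
\mathcal H=\Big\{s\in H^0(B,L^m):\int_M|s|^2\Omega_1^{1-mr}<\infty\Big\}.
\]
This space contains the products $ss_i$ with $s$ as in the claim. Evaluation is therefore a holomorphic map $\iota:B\to\PP(\mathcal H^*)$ with discrete fibres. Let $p,q$ be the two projections from a resolution of the graph of $g$. Then $\iota\phi p$ and $\iota\phi q$ differ by a unitary transformation. As $\phi p$ and $\phi q$ are proper with connected fibres, they have the same fibres. So $g$ induces an automorphism of the normal space $B$, which lifts to $L$ because $g$ is crepant.

Since $\iota$ has discrete fibres, the Fubini--Study length of paths defines an invariant distance on $B$ inducing its topology. Thus $G$ is a closed group of isometries of a connected locally compact metric space, and so it is locally compact and acts properly. It is a Lie group by the Bochner--Montgomery theorem applied to $B_{\rm reg}$. The last assertion follows from the compactness of $B/\Lambda$.
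\end{proof}

For an orthonormal basis $(e_j)$ of $\mathcal H$, consider the invariant measure $\Omega_0=(\sum|e_j|^2)^{1/mr}$, written locally as $e^{\varphi}|\tau|^{2/r}$. We put
\[
\omega=i\partial\bar\partial\varphi,\qquad \nu=\phi_*\Omega_0 .
\]
Both are $G$-invariant. The measure $\nu$ is locally finite and gives no mass to proper analytic subsets. The action of $G$ lifts to the functorial resolution $\wh B$, on which $\omega$ is smooth, semipositive, and positive on a dense open set.

\begin{lemm}\label{other}
Let $X'$ be a projective manifold whose universal cover is bimeromorphic to $M$. Then $X'$ has a good minimal model, whose group $N$ is finite and whose space $B$ is that of $X$. The induced map from its universal cover $M'$ to $M$ is crepant and lies over $B$.
\end{lemm}

\begin{proof}
The group $\Gamma'=\pi_1(X')\subset\Bim(M)$ acts on $(B,L)$. The graph of $\wt{X'}\dashrightarrow B$ is invariant and proper over both factors, so this action is properly discontinuous and cocompact. The quotient $Y'=B/\Gamma'$ is dominated by $X'$, hence Moishezon. A power of $L$ descends to $Y'$. It is ample by the Nakai--Moishezon criterion, since $\iota$ contracts no subvariety. For divisible $j$ we have $H^0(X',jrK_{X'})=H^0(B,L^j)^{\Gamma'}$, so $X'\dashrightarrow Y'$ is the Iitaka fibration.

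Its general fibre has a finite \'etale cover birational to a fibre of $\phi$. It therefore has numerical dimension zero, and so has a good minimal model \cite{Gon}. By \cite[Th.~4.4]{Lai}, a variety has a good minimal model as soon as the general fibre of its Iitaka fibration does. Thus $X'$ has one. The map $M'\dashrightarrow B$ is holomorphic, because its composite with $B\to Y'$ is, and it is proper with connected fibres. Finally, for divisible $j$ the same space $H^0(X',jrK_{X'})$ generates both $jrK_M$ and $jrK_{M'}$, which gives crepancy.
\end{proof}

\section{The symmetric factor}\label{s3}

We keep the notation of Section \ref{s2}, with $N$ finite. We regard the Lie algebra $\g$ of $G$ as a real algebra of holomorphic vector fields $\xi$ on $\wh B$, the corresponding flows being those of $\xi+\bar\xi$.

\subsection{Periods}
Let $B^\circ$ be the preimage of $Y^\circ$, and let $e=n-d$. Locally over $B^\circ$, the index-one covers of the fibres of $\phi$ form a family with a simultaneous projective resolution $(F_b)$. In coordinates $z$ we can write $\tau=(dz\wedge\zeta)^r$, where $\zeta_b$ spans $H^{e,0}(F_b)$. Up to a constant factor,
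\begin{equation}\label{nu}
\nu=e^{\varphi}\,\|\zeta\|^2\,|dz|^2,\qquad \|\zeta_b\|^2=\int_{F_b}|\zeta_b\wedge\bar\zeta_b| .
\end{equation}
Part (b) of the next lemma is an infinitesimal Torelli statement in the spirit of \cite{Kaw,Amb}.

\begin{lemm}\label{periods}
\begin{enumerate}
\item[(a)] The line $\C\zeta_b\subset H^e(F_b,\C)$ is flat along every $\xi\in\g$.
\item[(b)] Fix a polarization of $X$. If $\C\zeta_b$ is flat along a small holomorphic disc in $B^\circ$, then the polarized fibres of $f$ over the image of this disc are all isomorphic.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $T_b$ be the smallest saturated Hodge sublattice of $H^e(F_b,\mathbb Z)/\text{torsion}$ whose complexification contains $\zeta_b$. It lies in the primitive cohomology, so the cup product polarizes it up to sign. As a polarized Hodge lattice, it is a birational invariant of $F_b$.

On a small ball $V\subset B^\circ$, each of the countably many sublattices is Hodge, with $\zeta_b$ in its span, along an analytic subset. So for very general $b$ the $T_b$ are the fibres of a polarized variation of Hodge structure on a fixed lattice $T$. Let $p$ be its period map. If $g$ comes from $\Bim(M)$ and $b\in V\cap g^{-1}V$ is very general, then $p(gb)\in\Aut(T)\,p(b)$. The isometry group $\Aut(T)$ acts properly discontinuously on the period domain. By continuity, the same relation therefore holds for all $g\in G$ and all $b\in V\cap g^{-1}V$. As the orbits of $\Aut(T)$ are discrete, $p$ is constant along the flows of $\g$.

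(b) Let $t$ be the coordinate of the disc. The obstruction to lifting $\zeta$ to a holomorphic $e$-form on the total space of $(F_t)$ is the $(e-1,1)$-component of its Gauss--Manin derivative, which vanishes. Let $\zeta'$ be a lift. On the smooth locus of the family of index-one covers, $dt\wedge\zeta'$ has no zeros. The equation $\eta\lrcorner(dt\wedge\zeta')=\zeta'$ thus defines a holomorphic vector field with $dt(\eta)=1$.

This family is finite and \'etale in codimension one over the family of fibres of $f$. The normalized trace of $\eta$ extends, by normality, to a lift of $\partial/\partial t$ on the latter family. Its flow identifies the fibres, and \eqref{trans} takes care of the polarizations.
\end{proof}

For a vector field $\eta$ of type $(1,0)$, let $\dv\eta$ be its divergence with respect to $\nu$. Let $\langle\,,\rangle$ be the Hermitian form of $\omega$. If $\xi\in\g$, then $\xi\log\|\zeta\|^2$ is holomorphic by Lemma \ref{periods}(a). So \eqref{nu} gives, on $B^\circ$,
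\begin{equation}\label{moment}
\bar\eta(\dv\xi)=\langle\xi,\eta\rangle .
\end{equation}
Moreover $\dv\xi$ is purely imaginary, as $\xi+\bar\xi$ preserves $\nu$. Hence its differential extends smoothly to $\wh B$, and so does $\dv\xi$ itself.

Let $\mathcal V=\sum a_j\xi_j$, with $\xi_j\in\g$ and $a_j\in C^\infty(\wh B)$. We shall use that
\begin{equation}\label{stokes}
\int_{\wh B/\Lambda}(\dv\mathcal V)\,\nu=0\qquad\text{if $\mathcal V$ is $\Lambda$-invariant.}
\end{equation}
To see this, note that $\nu$ is smooth and positive on $B^*=G\cdot B^\circ$. The complement of $B^*$ is a $G$-invariant analytic set, so it is preserved by the local complex flow of each $\xi\in\g$. The Jacobians of this flow with respect to $\nu$ are obtained by integrating $\dv\xi$, so they are smooth on $\wh B$. Differentiating the change of variables formula gives $\int\dv(a\xi)\,\nu=0$ for compactly supported $a$. A partition of unity then gives \eqref{stokes}.

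\subsection{Splitting the base}
When $X$ is smooth and $K_X$ is ample, the next proposition is the theorem of Nadel and Frankel. We follow their plan: first semisimplicity, then an equivariant harmonic map.

\begin{prop}\label{splitB}
There is a biholomorphism $B\cong D\times B_1$, with $D$ a bounded symmetric domain or a point, under which $G^0$ is $\Aut^0(D)$ acting on the first factor. The centralizer $G_1$ of $G^0$ is a discrete group acting on $B_1$, and $G^0\times G_1$ has finite index in $G$. Every cocompact lattice of $G$ has a finite index subgroup $\Lambda_0\times\Lambda_1$, with $\Lambda_0\subset G^0$ torsion-free and $\Lambda_1$ of finite index in $G_1$.
\end{prop}

\begin{proof}
\emph{Step 1: $\g$ is semisimple.} Otherwise it contains a non-zero $\Ad(G)$-invariant abelian ideal $\mathfrak a$, with basis $\xi_1,\dots,\xi_a$. The imaginary function $\dv\xi_i$ is killed by $\xi_j+\bar\xi_j$. By \eqref{moment}, the matrix $H=(\langle\xi_i,\xi_j\rangle)$ is therefore real. So where $\omega>0$, values of fields in $\mathfrak a$ which are independent over $\R$ are independent over $\C$. On an open set of maximal rank, the coefficients expressing one $\xi_i$ in terms of an independent subset would be both real and holomorphic, hence constant. Thus $\det H>0$ on a dense open set.

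By Hodge theory on $\wh X$, there is a real pluriharmonic function $u$ on $\wh M$ such that
\[
u\circ\gamma-u=2\log\big|\det(\Ad\gamma|_{\mathfrak a})\big|\qquad(\gamma\in\Gamma).
\]
It descends to $B$. Put $\mu_i=\dv\xi_i+\xi_iu$, let $H^{ij}$ be the cofactors of $H$, and set
\[
\mathcal V=e^u\sum_{i,j}H^{ij}\,\bar\mu_j\,\xi_i .
\]
A change of basis of $\mathfrak a$ multiplies the sum by the square of its determinant. Hence $\mathcal V$ is $\Lambda$-invariant.

Near a general point choose coordinates with $\xi_i=\partial/\partial z_i$. Then $H_{ij}=\partial_i(\partial\varphi/\partial\bar z_j)$ is a Jacobian matrix, so $\sum_i\xi_iH^{ij}=0$. By \eqref{moment}, $\xi_i\bar\mu_j=H_{ij}$. Therefore
\[
\dv\mathcal V=e^u\Big(a\det H+\sum_{i,j}H^{ij}\mu_i\bar\mu_j\Big)\ge a\,e^u\det H ,
\]
which contradicts \eqref{stokes}.

\smallskip
\emph{Step 2: an equivariant map.} Let $D$ be the symmetric space of Cartan involutions of $\g$, and let $\mathfrak k_y$ be the fixed algebra of $y\in D$. The group $G$ acts on $D$ through $\Ad$. The cocompact lattice $\Lambda\cap G^0$ of $G^0$ has Zariski dense image in $\operatorname{Isom}^0(D)$, by Borel's density theorem. So there is a $\Gamma$-equivariant harmonic map $h:\wh M\to D$ \cite{Cor}. By the theorem of Siu and Sampson (see \cite{CT}), $h$ is pluriharmonic, $\partial h$ is a holomorphic bundle map, and its image is an abelian subspace of $T_\C D$. Being constant on compact connected analytic sets, $h$ descends to a continuous map on $B$, which is pluriharmonic on $B^\circ$.

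This map is onto. Indeed, fix $x_0\in B$ and a continuous map $s:D\to G^0$ with $s(y)h(x_0)=y$. Since $\Lambda\backslash G$ is compact, $y\mapsto h(s(y)x_0)$ is at bounded distance from the identity, so it has degree one.

For $g\in\Lambda\backslash G$ put $h_g=g^{-1}\circ h\circ g$. By cocompactness, $\operatorname{dist}(h_g(x),h_{g'}(x))$ attains a maximum $\delta$ over all $g,g',x$. For a maximizing pair $g,g'$, this function of $x$ is plurisubharmonic on $\wh B$, hence constant. By Sard's theorem, $h_g$ is a submersion at some point where $h_{g'}$ is smooth. If $\delta>0$, let $v$ be the initial direction of the geodesic joining the two images of this point. The Laplacian of the squared distance vanishes, so the second variation formula shows that every plane containing $v$ is flat. This contradicts the negative Ricci curvature of $D$. Thus $\delta=0$ and $h$ is $G$-equivariant. In particular, it is a pluriharmonic submersion on $B^*$.

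\smallskip
\emph{Step 3: $h$ is holomorphic.} Let $h'$ be the component of $h$ in an irreducible factor $D'$ of $D$. The abelian subspace $\partial h'(T^{1,0}_x)$ and its conjugate together span $T_\C D'$. By Carlson and Toledo \cite{CT}, an abelian subspace has at most half the dimension of $T_\C D'$. Equality forces $D'$ to be Hermitian, and the subspace to be $T^{1,0}D'$ or $T^{0,1}D'$ unless $D'$ is the hyperbolic plane.

If $D'$ is the hyperbolic plane, $\partial h'$ has rank one. Its kernel is then a holomorphic foliation of codimension one, whose leaves are the components of the fibres of $h'$. Locally $h'$ is a holomorphic function followed by a diffeomorphism, so the line $\partial h'(T^{1,0}_x)$ is constant along the leaves. By equivariance, the connected manifold $B^*$ is diffeomorphic to the product of $D'$ and a fibre, so the fibres are connected. The line thus depends only on $h'(x)$. Being invariant under rotations, it is again $T^{1,0}D'$ or $T^{0,1}D'$.

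With a suitable complex structure on each factor, $D$ is therefore a bounded symmetric domain and $h$ is holomorphic on $B^*$. By continuity it is holomorphic on $B$.

\smallskip
\emph{Step 4: the splitting.} Let $(\xi_j)$ now be a basis of $\g$. Choose smooth real functions $a_{ij}$ on $D$ such that the elements $\sum_ja_{ij}(y)\xi_j$ form a basis of $\mathfrak k_y$, orthonormal for the negative of the Killing form. The fields $\eta_i=\sum_j(a_{ij}\circ h)\xi_j$ are tangent to the fibres of $h$, and $\dv\eta_i-\sum_j(a_{ij}\circ h)\dv\xi_j$ is a function of $h$. So the field $\mathcal V=\sum_i\overline{\dv\eta_i}\;\eta_i$ does not depend on the choice of the $a_{ij}$, and is $\Lambda$-invariant. By \eqref{moment},
\[
\dv\mathcal V=\sum_i\big(|\dv\eta_i|^2+\langle\eta_i,\eta_i\rangle\big).
\]
Now \eqref{stokes} gives $\eta_i=0$. Thus the stabilizer in $G^0$ of a point $o\in D$, which is connected, fixes the fibre $E=h^{-1}(o)\subset\wh B$ pointwise. It follows that $G^0=\Aut^0(D)$, and that every $G^0$-orbit maps bijectively onto $D$.

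Write $\g_\C=\mathfrak p^+\oplus\mathfrak k_\C\oplus\mathfrak p^-$, where $\mathfrak k_\C\oplus\mathfrak p^-$ consists of the holomorphic fields vanishing at $o$. This subalgebra is tangent to $E$. As $\mathfrak k_\C$ vanishes on $E$, so does $\mathfrak p^-=[\mathfrak k_\C,\mathfrak p^-]$. Hence $\g_\C$ spans a holomorphic foliation transverse to the fibres of $h$, whose leaves are the orbits. So $\wh B\cong D\times E$. By normality, the retraction of $B$ onto $B_1=h^{-1}(o)\subset B$ along the orbits is holomorphic. A retract of a normal space is normal, so the holomorphic bijection $B\to D\times B_1$ is a biholomorphism.

Finally, $G^0$ has trivial centre and finite outer automorphism group, which gives the assertions on $G_1$. A cocompact lattice of $G^0\times G_1$ meets $G^0$ in a lattice. Its projection to $G^0$ normalizes this lattice, and so contains it with finite index. Selberg's lemma completes the proof.
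\end{proof}

\subsection{Splitting the variety}
After a finite \'etale cover of $X$ we may assume that $\Lambda=\Lambda_0\times\Lambda_1$ as in Proposition \ref{splitB}. Then $Y=S\times Y_1$, where $S=D/\Lambda_0$ and $Y_1=B_1/\Lambda_1$. A general fibre $Z$ of $X\to S$ is a good minimal variety, with Iitaka fibration $Z\to Y_1$.

\begin{prop}\label{splitX}
There is a finite \'etale cover $S^*\to S$ such that $X\times_SS^*$ is birational to $S^*\times Z$.
\end{prop}

\begin{proof}
The union of the divisors along which $\phi$ does not have good reduction is a closed analytic subset of $B$. It is invariant under $\Bim(M)$, whose elements are crepant, and hence under $G$. So it is pulled back from $B_1$. Consequently $f$ has good reduction over $S\times U$, for some smooth Zariski open set $U\subset Y_1$. We shrink $U$ so that $Z\to Y_1$ has good reduction over $U$.

By Lemma \ref{periods}, the polarized fibres of $f$ are locally constant along $S$ over $Y^\circ$. So $X$ and $S\times Z$ have isomorphic polarized fibres over a non-empty Euclidean open subset of $S\times U$. By Lemma \ref{twist}, the generic fibre of $f$ is the twist of that of $S\times Z\to Y$ by a torsor which is finite \'etale over $S\times U$. Its structure group is the polarized automorphism group of the generic fibre of $Z\to Y_1$, which is finite \'etale over $U$ by the same lemma.

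Since $\pi_1(S\times U)=\pi_1(S)\times\pi_1(U)$, the torsor is pulled back from $U$ after a finite \'etale cover $S^*\to S$. Then $X\times_SS^*$ is birational over $S^*$ to a product $S^*\times Z^*$. Restriction to a general point of $S^*$ shows that $Z^*$ is birational to $Z$.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

We need two more lemmas. The first turns bimeromorphic factors into holomorphic ones.

\begin{lemm}\label{factor}
Let $M$ be the universal cover of a good minimal variety. Suppose that $M$ is bimeromorphic to $R\times W$, where $R\subset\C^a$ is a convex domain and $W$ is a manifold. Then the induced map $t:M\to R$ is holomorphic, and $M\cong R\times t^{-1}(o)$ for every $o\in R$.
\end{lemm}

\begin{proof}
The map $t$ is holomorphic because $M$ is normal. If $M\dashrightarrow R\times W$ contracted a divisor, all pluricanonical forms of $M$ would vanish along it, contrary to semiampleness. So the commuting fields $\partial/\partial t_j$ are holomorphic on $M$ outside codimension two, and hence everywhere.

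Consider a trajectory of a constant combination of these fields, lying over a compact segment of $R$. General nearby trajectories correspond to segments in a fixed compact subset of $R\times W$. By properness of the graph they stay in a fixed compact subset of $M$, and so does the given one. Thus the flows exist over all segments in $R$, and they trivialize $t$.
\end{proof}

Let $\Gal(\C/k)$ be the group of field automorphisms of $\C$ fixing $k$. Part (a) of the second lemma is the criterion of \cite{GD}, together with its birational form.

\begin{lemm}\label{fields}
Let $k$ be countable, and let $X$ be a projective variety.
\begin{enumerate}
\item[(a)] If the conjugates $X^\sigma$, $\sigma\in\Gal(\C/k)$, lie in countably many isomorphism (resp.\ birational) classes, then $X$ is defined (resp.\ has a model) over $k$.
\item[(b)] If $X$ is minimal and has a model over $k$, then it is defined over $k$.
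\item[(c)] A finite \'etale cover of $X$ is defined over $k$ if and only if $X$ is.
\item[(d)] If $X$ is defined over $k$, so is each direct factor of $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Spread $X$ out to a family over a $k$-variety $T$. The fibres outside countably many proper subvarieties of $T$ are conjugates of $X$. Each class cuts out a countable union of constructible subsets of $T$. So the class of some conjugate contains a Zariski open set, and hence a $k$-point.

(b) Birational minimal varieties are isomorphic in codimension one. Each is determined by the numerical class of the transform of an ample divisor on a fixed $\Q$-factorial one. So there are countably many of them, and (a) applies.

(c) Finite \'etale covers of a variety defined over $k$ are defined over $k$. For the converse we may thus assume that $X=X_1/H$, with $H$ finite and $X_1$ defined over $k$. The scheme $\operatorname{Hom}(H,\Aut X_1)$ is locally of finite type over $k$. Its conjugation orbits are open, because $H^1(H,\operatorname{Lie}\Aut X_1)=0$. So each orbit has a $k$-point.

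(d) A contraction of $X$ is determined by the numerical class of the pull-back of an ample divisor. So $X$ has countably many factors up to isomorphism, and (a) applies.
\end{proof}

A variety defined over $k$ is defined over a countable algebraically closed subfield of $k$. Hence (b), (c) and (d) hold for every $k$.

\subsection{Proof of Theorem \ref{C}}
The universal cover of an abelian scheme over $Z$ is the total space of its Lie algebra bundle over $\wt Z$. This bundle is pulled back from Siegel space, so it is trivial. In case (1) the cover $\wt X$ is therefore bimeromorphic to $\C^a\times\wt Z$ with $a>0$. In case (2) a factor $\HH$ is evident.

Conversely, replace $X$ by a good minimal model, and suppose that $M$ is bimeromorphic to $R\times W$ with $R=\C$ or $\HH$. If $N$ is infinite, Proposition \ref{infinite} gives (1). Suppose that $N$ is finite. By Lemma \ref{factor}, $M\cong R\times t^{-1}(o)$. So $\Aut(R)$ maps continuously to $G^0$, and $t$ descends to an equivariant function on $B$.

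If $R=\C$, the homotheties fix a point of $B$ and rescale $t$, which contradicts the properness of the action of $G$. So $R=\HH$. The field $\partial/\partial t$ belongs to $\g$, so it is tangent to each slice $D\times\{b\}$. Its flow exhibits this slice as a product of $\HH$ with a level set of $t$. By uniqueness of the de Rham decomposition of the Bergman metric, the disc is an irreducible factor of $D$. Proposition \ref{splitX} now gives (2). \qed

\subsection{Proof of Theorem \ref{B}}
We replace $X$ by a good minimal model.

\smallskip
(a) By Propositions \ref{infinite} and \ref{splitX} and the first half of Theorem \ref{C}, the group $N$ is finite and $D$ has no disc factor. Replace $X'$ by the good minimal model of Lemma \ref{other}. The two varieties have the same $B$ and the same $G$, so their roles are now symmetric. By Lemma \ref{fields}(b), it is enough to show that if $X$ is defined over $k$, then so is $X'$. We may take $k$ countable.

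Lemma \ref{fields}(c) allows us to pass to finite \'etale covers. By Proposition \ref{splitB} we may then assume that the two fundamental groups act on $B$ through $\Lambda_0\times\Lambda_1$ and $\Lambda_0'\times\Lambda_1$, with the \emph{same} group $\Lambda_1$. Fix a very general point $o\in D$. Let $Z$ and $Z'$ be the fibres of $X\to D/\Lambda_0$ and $X'\to D/\Lambda_0'$ over the images of $o$. Both have Iitaka fibration onto $Y_1=B_1/\Lambda_1$. They are covered by the fibres $M_o$ and $M'_o$ of $M$ and $M'$ over $o$, and these are related by a crepant bimeromorphic map over $B_1$.

Since $D$ has no disc factor, every compact manifold covered by $D$ is infinitesimally rigid \cite{CV}, and hence arithmetic. By Proposition \ref{splitX} and Lemma \ref{fields}, $X$ is therefore defined over $k$ if and only if $Z$ is, and likewise for $X'$ and $Z'$. So $Z$ is defined over $k$, and it remains to show that $Z'$ has a model over $k$.

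The Iitaka fibration $Z\to Y_1$ is defined over $k$. Choose a smooth Zariski open set $U\subset Y_1$, defined over $k$, over which it has a simultaneous resolution. This resolution is a topological bundle over $U$, so $B_1\to Y_1$ is unramified there. Good reduction now passes from $Z$ to $M_o$, to $M_o'$, and finally to $Z'$. Thus $Z'\to Y_1$ has good reduction over $U$. As $U$ is defined over $k$, the same holds for $Z'^\sigma\to Y_1$, for every $\sigma\in\Gal(\C/k)$.

Fix an ample bundle $A$ on $Z'$. For $u$ in a dense Euclidean open subset of $U$, the fibres $Z_u$ and $Z'_u$ are Calabi--Yau varieties with birational finite \'etale covers. The $k$-points of this subset are Zariski dense in $U$. For such a point, $Z_u$ is defined over $k$, and hence so is $Z'_u$ by Lemma \ref{fields}(b) and (c). Every algebraic equivalence class of line bundles on $Z'_u$ has a member defined over $k$. By \eqref{trans}, the pair $(Z'_u,A|_{Z'_u})$ is then defined over $k$. It is therefore isomorphic to its conjugate, which is the fibre of $(Z'^\sigma,A^\sigma)$ over $u^\sigma=u$.

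By Lemma \ref{twist}, the polarized generic fibre of $Z'^\sigma\to Y_1$ is a twisted form of that of $Z'\to Y_1$, split by a finite \'etale Galois cover of $U$. There are countably many such covers. Each splits only finitely many forms, because the polarized automorphism group is finite. Hence the $Z'^\sigma$ lie in countably many birational classes, and Lemma \ref{fields}(a) completes the proof of (a).

\smallskip
(b) By Theorem \ref{C}, $M$ is bimeromorphic to $R\times\wt Z$. Here $R$ is either $\C^a$ with $a>0$, or a bounded symmetric domain with a disc factor, which we realize as a convex domain. In both cases $\Gamma$ contains a copy of $\pi_1(Z)$ which preserves a slice $\{o\}\times\wt Z$ and acts cocompactly on it; in the first case it is given by the zero section.

By Lemma \ref{factor}, $M\cong R\times t^{-1}(o)$. The quotient $Z_1=t^{-1}(o)/\pi_1(Z)$ is compact and finite over $X$, hence projective. Write $R=\C\times R_1$ or $R=\HH\times R_1$, and accordingly choose a curve $C$ of genus one or two which is not defined over $k$. Let $S_1$ be a projective manifold covered by $R_1$; for a symmetric domain, one exists by Borel's theorem on cocompact lattices. Then
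\[
X'=C\times S_1\times Z_1
\]
has universal cover \emph{biholomorphic} to $M$. In particular it is terminal. Rational curves lift to the universal cover, so the cone theorem shows that $X'$ is minimal. By Lemma \ref{fields}(b) and (d), it has no model over $k$. A resolution of $X'$ is the required manifold. \qed

\subsection{Proof of Theorem \ref{A}}
In (a), Lemma \ref{factor} shows that the hypothesis of Theorem \ref{B}(a) holds. The manifold $X'$ is minimal by the cone theorem, as above. So the conclusion follows from Theorem \ref{B}(a) and Lemma \ref{fields}(b). In (b), the variety $C\times S_1\times Z_1$ just constructed has universal cover biholomorphic to $\wt X$. It is therefore smooth, and it is not defined over $k$. \qed

\subsection{Two examples}\label{examples}
\emph{Semiampleness cannot be dropped from Theorem \ref{A}(a).} Lattices in $\C^2$ are tame \cite[\S4]{BL}, so any two are related by a holomorphic automorphism of $\C^2$. Hence the blow-ups of all abelian surfaces at the origin, arithmetic or not, have the same universal cover. This cover is not a product, because its compact curves are isolated.

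\smallskip
\emph{Theorem \ref{B}(a) fails for uniruled threefolds, even if $\PP^1$ is also excluded as a factor.} Let $\Sigma$ be an arithmetic Kodaira fibration. Let $a\in\overline\Q(\Sigma)$ define a connected \'etale double cover $\Sigma'$, and let $x,y\in\overline\Q(\Sigma)$ be local coordinates at some point. Let $P\subset\Sigma$ be a smooth ample divisor which is not defined over $\overline\Q$ as a subvariety, and let $b\in\C(\Sigma)$ vanish simply along $P$.

Since $\C(\Sigma)$ is a $C_2$ field, Albert's theorem shows that a sum of two quaternion classes is again a quaternion class. So there are conic bundles $X\to\Sigma$ and $X'\to\Sigma$, with smooth projective total spaces, whose Brauer classes are
\[
(x,y)\qquad\text{and}\qquad(x,y)+(a,b).
\]
Both have fundamental group $\pi_1(\Sigma)$, and their pull-backs to $\Sigma'$ are birational. Their universal covers are therefore bimeromorphic.

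Clearly $X$ has a model over $\overline\Q$. The class of $X'$ is ramified along $P$, since the preimage of $P$ in $\Sigma'$ is connected. A birational map $X'^\sigma\dashrightarrow X'$, with $\sigma\in\Gal(\C/\overline\Q)$, lies over one of the finitely many automorphisms of $\Sigma$ and preserves ramification. As $P$ has infinitely many conjugates, $X'$ has no model over $\overline\Q$.

It remains to see that $\wt X$ is not bimeromorphic to $R\times W$ with $R=\C$, $\HH$ or $\PP^1$. Recall that $\wt\Sigma$ is a bounded domain with discrete automorphism group \cite[\S2]{GR1}. The fibres of $\wt X\to\wt\Sigma$ are thus the maximal compact connected analytic subsets of $\wt X$. If $R=\C$ or $\HH$, the real translations of $R$ would induce uncountably many automorphisms of $\wt\Sigma$. If $R=\PP^1$, then $\wt X\to\wt\Sigma$ would have a meromorphic section. This is impossible, because $u^2=xv^2+yw^2$ has no non-zero solution in $\C[[x,y]]$.

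\begin{thebibliography}{99}

\bibitem{Amb} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005), 385--403.

\bibitem{Bed} E. Bedford, \emph{The operator $(dd^c)^n$ on complex spaces}, Lecture Notes in Math. 919, Springer, 1982, 294--323.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Braun} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021), 845--896.

\bibitem{BL} G. Buzzard and S. Lu, \emph{Algebraic surfaces holomorphically dominable by $\C^2$}, Invent. Math. 139 (2000), 617--659.

\bibitem{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960), 472--507.

\bibitem{CC} F. Campana and B. Claudon, \emph{Abelianity conjecture for special compact K\"ahler 3-folds}, Proc. Edinb. Math. Soc. 57 (2014), 55--78.

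\bibitem{CT} J. Carlson and D. Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES 69 (1989), 173--201.

\bibitem{Cor} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009), 607--639.

\bibitem{Frankel} S. Frankel, \emph{Locally symmetric and rigid factors for complex manifolds via harmonic maps}, Ann. of Math. 141 (1995), 285--300.

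\bibitem{FGSW} X. Fu, B. Guo, J. Song and J. Wang, \emph{Fundamental groups of Calabi--Yau spaces}, arXiv:2610.09269.

\bibitem{Gon} Y. Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. 18 (2011), 991--1000.

\bibitem{GD} G. Gonz\'alez-Diez, \emph{Variations on Belyi's theorem}, Q. J. Math. 57 (2006), 339--354.

\bibitem{GR1} G. Gonz\'alez-Diez and S. Reyes-Carocca, \emph{The arithmeticity of a Kodaira fibration is determined by its universal cover}, Comment. Math. Helv. 90 (2015), 429--434.

\bibitem{GR2} G. Gonz\'alez-Diez and S. Reyes-Carocca, \emph{Families of Riemann surfaces, uniformization and arithmeticity}, Trans. Amer. Math. Soc. 370 (2018), 1529--1549.

\bibitem{Kaw} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985), 1--46.

\bibitem{Kol} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993), 177--215.

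\bibitem{Lai} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. 350 (2011), 533--547.

\bibitem{Nadel} A. Nadel, \emph{Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle}, Ann. of Math. 132 (1990), 193--211.

\bibitem{OAI} OpenAI, \emph{The abelianity conjecture for special compact K\"ahler manifolds}, preprint, 2026, github.com/openai/math.

\bibitem{ST} J. Song and G. Tian, \emph{Canonical measures and K\"ahler--Ricci flow}, J. Amer. Math. Soc. 25 (2012), 303--353.

\bibitem{Tak} S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003), 825--836.

\bibitem{Ab1} \emph{Log abundance via pluricanonical nonvanishing}, preprint, arXiv:2612.25116.

\bibitem{Ab2} \emph{Jet estimates and canonical non-vanishing -- A survey}, preprint, arXiv:2612.21064.

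\end{thebibliography}

\end{document}
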